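\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Fourier-Mukai Partners of Ordinary K3 Surfaces]{On Canonical Lifts and Fourier-Mukai Partners of Ordinary K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srivastava proved that isomorphisms of ordinary K3 surfaces extend to their canonical lifts, and that an ordinary K3 surface has the same Fourier-Mukai partners, under specialization, as the geometric generic fiber of its canonical lift. We give a simpler proof, which uses neither crystalline cohomology nor $p$-adic Hodge theory and works in every positive characteristic. A lifted Fourier-Mukai kernel yields a finite flat correspondence that is nonzero on $H^2(\cO)$, and the norm along such a correspondence transports the splitting that defines the canonical lift. The argument also shows that every derived equivalence of ordinary K3 surfaces extends to the canonical lifts, including in characteristic two.
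\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over the complex numbers, Mukai \cite{Mu} and Orlov \cite{Or} identified the Fourier-Mukai partners of a K3 surface with its two-dimensional fine moduli spaces of sheaves. Lieblich and Olsson \cite{LO} extended this description to odd characteristic by lifting to characteristic zero. A lift that preserves the Picard group gives an upper bound for the number of partners. To get an exact count, one must also rule out that two partners become isomorphic after reduction.

For an ordinary K3 surface $X$, Nygaard \cite{Ny} constructed a canonical lift $X_{\can}$, defined by the splitting of a $p$-divisible group. The main theorem of Srivastava \cite{Sr} concerns this lift and has two parts. First, every isomorphism of ordinary K3 surfaces extends to the canonical lifts \cite[Theorem 4.11]{Sr}. Second, the partners of $X$ correspond bijectively to those of the geometric generic fiber of $X_{\can}$ \cite[Theorem 4.17]{Sr}, where the specialization map is set up for $p>3$.

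The central difficulty is to show that a lift which is derived equivalent to a canonical lift is itself canonical. The proofs known to us first translate ``canonical'' into a property of a $p$-adic cohomology theory. Srivastava uses Taelman's criterion in integral $p$-adic \'etale cohomology \cite[Theorem C]{Ta}, together with the classification of partners in \cite{LO}. Kurama \cite{Ku} lifts all derived equivalences for $p>2$, using the crystalline description of the canonical lift and a lifting theorem of \cite{LO}. Moore \cite{Mo} treats a class of Calabi-Yau varieties by rational $p$-adic Hodge theory, and obtains canonical lifts for $p>2$ and quasi-canonical lifts in general.

In this article we make no such translation and work directly with Nygaard's definition. Section \ref{prelim} states the results that we quote. They all enter the earlier proof as well, directly or through \cite{LO}. In Section \ref{lifting} we show by a norm argument that a finite flat correspondence which is nonzero on $H^2(\cO)$ preserves the property of being canonical (Proposition \ref{norm}). We then obtain such a correspondence from any lifted kernel, as a degeneracy locus (Proposition \ref{corr}). These two propositions are the new part of the proof. They lead to the lifting of all derived equivalences (Theorem \ref{equivlift}), which appears to be new for $p=2$. In Section \ref{counting} we prove both parts of Srivastava's theorem for all $p$ (Theorems \ref{isolift} and \ref{count}). Besides the cohomological criteria above, the proof dispenses with the derived Torelli theorem and the classification of partners in characteristic $p$. We do not discuss the results of \cite{Sr} on surfaces of arbitrary finite height.

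Several ingredients are borrowed. Deforming a partner inside a moduli space of complexes is the method of \cite[\S\S5--6]{LO}; we prove the version we need in Proposition \ref{kernel}. The use of relative moduli spaces of sheaves follows \cite{LO} and \cite{Sr}. Norm maps along finite correspondences are classical, as is the representation of Chern classes by degeneracy loci in general position (see \cite{Kl}). The lifting of isomorphisms is a formal consequence of Nygaard's theorem, and we claim no novelty for this observation: it is implicit in \cite[\S1.3]{Ta}, see also \cite[Proposition 2.3]{LT}.

\subsection{Conventions and Notations}

Throughout, $k$ is an algebraically closed field of any characteristic $p>0$, $W=W(k)$, and $\bar K$ is an algebraic closure of $K=W[1/p]$. Products of $W$-schemes are taken over $W$. If $T_W$ is a scheme or a complex over $W$, then $T$ is its special fiber and $T_A$ its base change to $A$. Pullbacks and tensor products of complexes are derived. For $P\in D^b(X\times Y)$ we put
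\[
\Phi_P\colon D^b(Y)\to D^b(X),\qquad G\mapsto Rp_{X*}(P\otimes p_Y^*G),
\]
and $P_y=\Phi_P(\cO_y)$ for a closed point $y\in Y$. For a K3 surface $X$, we write $FM(X)$ for the set of isomorphism classes of K3 surfaces $Y$ over the same field such that some $\Phi_P$ is an equivalence.

\section{Preliminaries on Canonical Lifts and Moduli Spaces}\label{prelim}

We begin with the definition of the canonical lift.

\begin{definition}[Lift]
A \textbf{lift} of a K3 surface $X$ over $k$ is a smooth projective $W$-scheme $X_W$ together with an isomorphism $X\cong X_W\otimes k$. Isomorphisms of lifts are required to respect these identifications.
\end{definition}

The surface $X$ is \textbf{ordinary} if Frobenius is bijective on $H^2(X,\cO_X)$. In that case the \textbf{enlarged formal Brauer group} of a lift $X_W$ is the functor
\[
\Psi_{X_W}(A)=\varinjlim_n H^2_{\mathrm{fppf}}(X_A,\mu_{p^n})
\]
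on Artin local $W$-algebras $A$ with residue field $k$.

\begin{theorem}[Artin-Mazur {\cite[IV.1.8]{AM}}, Nygaard {\cite[1.6, 1.8]{Ny}}; see {\cite[\S1]{Ta}}]\label{nygaard}
Let $X$ be an ordinary K3 surface.
\begin{enumerate}
\item For every lift $X_W$, the functor $\Psi_{X_W}$ is represented by a $p$-divisible group over $W$. Its connected part $\Psi^0_{X_W}$ is a one-dimensional formal Lie group.
\item Up to isomorphism of lifts, there is exactly one lift for which $\Psi^0_{X_W}$ is a direct summand of $\Psi_{X_W}$. It is called the \textbf{canonical lift} $X_{\can}$.
\item The restriction $\Pic(X_{\can})\to\Pic(X)$ is bijective.
\end{enumerate}
\end{theorem}

A finite $W$-algebra is a product of complete local rings with residue field $k$. So an additive natural transformation between such functors is the same as a homomorphism of $p$-divisible groups.

We turn to moduli spaces. A perfect complex $E$ on a K3 surface $X$ is \textbf{simple} if its endomorphisms are the scalars and $\Ext^i(E,E)=0$ for $i<0$. By Serre duality, the pairing $(a,b)\mapsto\tr(a\circ b)$ between $\Ext^i(E,E)$ and $\Ext^{2-i}(E,E)$ is perfect. Hence, whatever the rank of $E$ and the characteristic,
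\begin{equation}\label{serre}
\tr\colon \Ext^2(E,E)\to H^2(X,\cO_X)\quad\text{is bijective if $E$ is simple.}
\end{equation}

\begin{theorem}\label{complexes}
Let $X_W$ be a smooth projective $W$-scheme with geometrically connected fibers.
\begin{enumerate}
\item \textup{(Lieblich \cite[4.2.1, 4.3.3]{Li})} The stack of simple complexes on the fibers of $X_W$ is a $\Gm$-gerbe over an algebraic space locally of finite type over $W$. The relative tangent space at $E$ is $\Ext^1(E,E)$.
\item \textup{(See \cite{LOtr})} Let $A'\to A$ be a small extension of Artin local $W$-algebras with residue field $k$, and let $I$ be its kernel. The obstruction to extending a perfect complex $E_A$ on $X_A$ to $X_{A'}$ lies in $\Ext^2(E,E)\otimes I$. Its trace is the obstruction to extending $\det E_A$.
\end{enumerate}
\end{theorem}

The \textbf{Mukai vector} of a complex $E$ on a K3 surface is $(r,l,s)$, where $r$ is the rank, $l=\det E$ and $s=\chi(E)-r$. If $r>0$ and $H$ is ample with $\gcd(r,l\cdot H,s)=1$, then every $H$-semistable sheaf with this vector is stable. The general existence theorem for moduli spaces therefore takes the following form.

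\begin{theorem}[Maruyama \cite{Ma}, Langer {\cite[Theorem 0.2]{La}}]\label{sheaves}
Let $X_W$ be a lift of a K3 surface, let $l,H\in\Pic(X_W)$ with $H$ ample, and let $v=(r,l,s)$ with $r>0$ and $\gcd(r,l\cdot H,s)=1$. The $H$-stable sheaves with vector $v$ form an open substack of the stack of simple complexes. It is a $\Gm$-gerbe over a projective $W$-scheme $M_H(v)$.
\end{theorem}

The next result is needed only in characteristic zero.

\begin{theorem}[Mukai \cite{Mu}, Orlov \cite{Or}; see {\cite[\S\S10.2--10.3]{Hu}}]\label{mukai}
Let $S$ be a K3 surface over $\bar K$ and $S'\in FM(S)$. There are a vector $v=(r,l,s)$ with $r>0$ and $l^2=2rs$, and a class $D\in\Pic(S)$ with $\gcd(r,l\cdot D,s)=1$, such that $S'\cong M_H(v)$ for every ample $H$ with $\gcd(r,l\cdot H,s)=1$.
\end{theorem}

Here $v$ and $D$ come from the images of a point sheaf and of $\cO_{S'}$ under a suitable equivalence. The references work over $\mathbb C$, and the statement passes to $\bar K$ by the Lefschetz principle.

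\begin{theorem}[Matsusaka-Mumford {\cite[Theorem 1]{MM}}]\label{mm}
If two smooth projective families of non-ruled varieties over a discrete valuation ring have isomorphic generic fibers, then their special fibers are birational.
\end{theorem}

\section{Lifting Derived Equivalences of Ordinary K3 Surfaces}\label{lifting}

In this section $X$ and $Y$ are K3 surfaces over $k$. We first explain how to recognize a canonical lift by means of a correspondence. We then construct the correspondence from a lifted kernel, and finally we lift the kernel.

\subsection{Correspondences and the Canonical Lift}

\begin{definition}[Correspondence]
Let $X_W$ and $Y_W$ be lifts. A \textbf{finite flat correspondence} is a diagram of $W$-schemes
\[
X_W\xleftarrow{\ f\ }Z_W\xrightarrow{\ g\ }Y_W
\]
with $f$ finite and flat. We call it \textbf{nondegenerate} if the map on special fibers
\[
\Tr_f\circ g^*\colon H^2(Y,\cO_Y)\to H^2(Z,\cO_Z)=H^2(X,f_*\cO_Z)\to H^2(X,\cO_X)
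\]
is nonzero, or equivalently bijective.
\end{definition}

\begin{proposition}\label{norm}
Suppose that $X_W\leftarrow Z_W\to Y_W$ is a nondegenerate finite flat correspondence. If $X$ is ordinary and $X_W$ is canonical, then $Y$ is ordinary and $Y_W$ is canonical.
\end{proposition}

\begin{proof}
In characteristic $p$ we have $\Tr_f(a^p)=\Tr_f(a)^p$. So the bijection $\Tr_f\circ g^*$ commutes with Frobenius, and $Y$ is ordinary.

By the Kummer sequence, the flat cohomology of $\mu_{p^n}$ is the \'etale hypercohomology of $[\Gm\xrightarrow{p^n}\Gm]$. As $f$ is finite, $f_*$ is exact on \'etale sheaves. Pullback by $g$ followed by the norm $N_f\colon f_*\Gm\to\Gm$ therefore gives homomorphisms
\[
H^2_{\mathrm{fppf}}(Y_A,\mu_{p^n})\to H^2_{\mathrm{fppf}}(Z_A,\mu_{p^n})\to H^2_{\mathrm{fppf}}(X_A,\mu_{p^n}).
\]
They are compatible with change of $n$, and natural in $A$ because norms commute with base change. Thus they define a homomorphism $u\colon\Psi_{Y_W}\to\Psi_{X_W}$.

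Take $A=k[\epsilon]$. Since $H^1(X,\cO_X)=0$, the map $a\mapsto1+\epsilon a$ identifies the tangent space of $\Psi_{X_W}\otimes k$ with $H^2(X,\cO_X)$, and likewise for $Y$. The formula
\[
N_f(1+\epsilon a)=1+\epsilon\Tr_f(a)
\]
shows that the derivative of $u$ modulo $p$ is $\Tr_f\circ g^*$. So $u^0\colon\Psi^0_{Y_W}\to\Psi^0_{X_W}$ is given by a power series whose linear coefficient is a unit, and it is an isomorphism.

If $\rho$ is a retraction of $\Psi_{X_W}$ onto $\Psi^0_{X_W}$, then $(u^0)^{-1}\circ\rho\circ u$ is a retraction of $\Psi_{Y_W}$ onto $\Psi^0_{Y_W}$. Hence $Y_W$ is canonical.
\end{proof}

\subsection{The Correspondence Attached to a Kernel}

Fix a nonzero class $\theta\in H^2(Y,\cO_Y)=\Hom(\cO_Y,\cO_Y[2])$. For $Q\in D^b(X\times Y)$, the morphism $\Phi_Q(\theta)$ is an endomorphism of degree two of the perfect complex $Rp_{X*}Q$. We set
\[
t(Q)=\tr\Phi_Q(\theta)\in H^2(X,\cO_X).
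\]

\begin{lemma}\label{trace}
The function $t$ defines a homomorphism on $K_0(X\times Y)$. Moreover:
\begin{enumerate}
\item $t(P)\neq0$ if $\Phi_P$ is an equivalence;
\item $t(L)=0$ if $L$ is a line bundle on $X\times Y$;
\item $t(L)=\Tr_f(g^*\theta)$ if $L$ is a line bundle on a closed subscheme $Z\subset X\times Y$, with projections $f$ and $g$, such that $f\colon Z\to X$ is finite and flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $Rp_{X*}Q$ by the \v Cech complex of a finite affine cover of $Y$. This complex is an exact functor of $Q$, and $\Phi_Q(\theta)$ is cup product with a fixed cocycle. So a subcomplex of $Q$ gives a subcomplex preserved by this cup product. The first assertion follows from the additivity of traces for filtered complexes \cite[V.3.7.7]{Il}.

(1) The complex $\Phi_P(\cO_Y)$ is simple and $\Phi_P(\theta)\neq0$. Apply \eqref{serre}.

(2) As $H^1(X,\cO_X)=0$, we have $L=L_1\boxtimes L_2$. Then $Rp_{X*}L=L_1\otimes_kR\Gamma(Y,L_2)$, and $\theta$ acts on the second factor. Its trace therefore comes from $H^2(\Spec k,\cO)=0$.

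(3) Here $\Phi_L(\theta)$ is the image of $g^*\theta\in H^2(X,f_*\cO_Z)$ under the multiplication map $f_*\cO_Z\to\mathcal{E}nd(f_*L)$. Locally on $X$, the $f_*\cO_Z$-module $f_*L$ is free of rank one. So this map followed by the trace is $\Tr_f$.
\end{proof}

\begin{proposition}\label{corr}
Let $X_W$ and $Y_W$ be lifts, and let $P_W$ be a perfect complex on $X_W\times Y_W$ such that $\Phi_P$ is an equivalence. Then there is a nondegenerate finite flat correspondence $X_W\leftarrow Z_W\to Y_W$.
\end{proposition}

\begin{proof}
\emph{Step 1: Passing to a vector bundle.} Resolve $P_W$ by sums of line bundles and truncate. In $K_0(X_W\times Y_W)$ this writes $[P_W]$ as $\pm[E_W]$ plus a combination of line bundles, where $E_W$ is a vector bundle. After adding trivial summands, its rank $r$ is at least $2$.

Twisting $P_W$ and $E_W$ by an external product of line bundles preserves the hypothesis. After a sufficiently ample twist, every section of $E$ lifts to $E_W$, and $H^0(E)$ surjects onto the sum of the fibers of $E$ at any three distinct closed points. By Lemma \ref{trace},
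\[
t(E)=\pm t(P)\neq0.
\]

\emph{Step 2: A finite degeneracy locus.} For $\sigma\in V=\Hom(\cO^{r-1},E)$, let $Z(\sigma)\subset X\times Y$ be the zero scheme of $\bigwedge^{r-1}\sigma$. Among $r\times(r-1)$ matrices, those of rank less than $r-1$ have codimension $2$. So containing three given distinct points in $Z(\sigma)$ is a condition of codimension $6$ on $\sigma$. It follows that
\[
\{(\sigma,x,y_1,y_2,y_3)\in V\times X\times Y^3:\ y_i\text{ distinct},\ (x,y_i)\in Z(\sigma)\text{ for all }i\}
\]
has dimension at most $\dim V+8-6$. Choose $\sigma$ over which the fiber has dimension at most $2$. Then $Z(\sigma)$ contains no curve $\{x\}\times C$, because triples of points of $C$ would give dimension $3$.

Lift $\sigma$ to $\sigma_W\colon\cO^{r-1}\to E_W$, and let $Z_W$ be the zero scheme of $\bigwedge^{r-1}\sigma_W$. The projection $f\colon Z_W\to X_W$ is proper and has finite fibers over all closed points. Hence it is finite.

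\emph{Step 3: Flatness and nondegeneracy.} Consider the complex
\begin{equation}\label{HB}
0\to\cO^{r-1}\xrightarrow{\ \sigma_W\ }E_W\to\det E_W\to(\det E_W)|_{Z_W}\to0,
\end{equation}
whose middle map is the exterior product with $\bigwedge^{r-1}\sigma_W$. The last term is the cokernel of that map. On each fiber of $X_W\times Y_W\to X_W$, which is a smooth surface, the maximal minors of $\sigma_W$ vanish in codimension at least $2$. So \eqref{HB} is exact on each fiber by the Hilbert-Burch theorem \cite[Theorem 20.15]{Ei}. By the local criterion of flatness \cite[Tag 00MI]{SP}, it is exact and its last term is flat over $X_W$. Thus $f$ is flat.

Finally, apply Lemma \ref{trace} to the special fiber of \eqref{HB}:
\[
\Tr_f(g^*\theta)=t\big((\det E)|_Z\big)=-t(E)\neq0.\qedhere
\]
\end{proof}

\subsection{Lifting the Kernel}

Now let $X$ be ordinary and $X_W=X_{\can}$. Let $F_W$ be a perfect complex on $X_W$. In the algebraic space of Theorem \ref{complexes}(1), let $M_F$ be the open and closed subspace of simple complexes $E$ with $\chi(E,F)=1$. For a family of complexes $E$ over a $W$-scheme $T$, we put
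\[
\lambda_F(E)=\det Rp_{T*}R\mathcal{H}om(E,F_T)\in\Pic(T).
\]

\begin{lemma}\label{smooth}
The space $M_F$ represents families $E$ of simple complexes with $\chi(E,F)=1$ equipped with a trivialization of $\lambda_F(E)$. In particular it carries a universal complex. It is smooth over $W$ along its special fiber.
\end{lemma}

\begin{proof}
A scalar $c$ acts on $\lambda_F(E)$ by $c^{-\chi(E,F)}=c^{-1}$. So a trivialization of $\lambda_F(E)$ exists locally and is unique up to a unique automorphism of $E$. This proves the first two assertions.

Let $E_A$ be a family over an Artin local $W$-algebra with residue field $k$. Since $H^1(X,\cO_X)=0$, a line bundle on $X_A$ is determined by its restriction to $X$. By Theorem \ref{nygaard}(3), $\det E_A$ therefore comes from $X_W$ and is unobstructed. By Theorem \ref{complexes}(2) and \eqref{serre}, $E_A$ is unobstructed too.
\end{proof}

\begin{proposition}\label{kernel}
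Let $\Phi=\Phi_P\colon D^b(Y)\to D^b(X)$ be an equivalence. Then there are a lift $Y_W$ of $Y$ and a perfect complex $P_W$ on $X_{\can}\times Y_W$ lifting $P$.
\end{proposition}

\begin{proof}
The numerical Grothendieck group of $X$ is generated by line bundles and the class of a point, and all of these lift to $X_W$. The functor $\Phi$ identifies the numerical Grothendieck groups of $X$ and $Y$. On a K3 surface, the numerical class determines the rank and the determinant. So for every $L\in\Pic(Y)$ there is a perfect complex $F^L_W$ on $X_W$ such that $\Phi^{-1}(F^L)$ has rank $1$ and determinant $L$. By Grothendieck duality, $\Phi^{-1}=Rp_{Y*}R\mathcal{H}om(P,p_X^*(-))[2]$. Therefore
\begin{equation}\label{dets}
\chi(P_y,F^L)=1,\qquad \lambda_{F^L}(P)\cong L.
\end{equation}

Take $F=F^{\cO_Y}$. By \eqref{dets} and Lemma \ref{smooth}, $P$ is the pullback of the universal complex along a morphism $j\colon Y\to M_F\otimes k$. Its derivative at $y$ is the map
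\[
T_yY=\Ext^1(\cO_y,\cO_y)\to\Ext^1(P_y,P_y)
\]
induced by $\Phi$. As $\Phi$ is fully faithful, $j$ is injective on closed points and bijective on tangent spaces. Its source and target are smooth, so $j$ is an open immersion.

Let $Y_n$ be the open subspace of $M_F\otimes W/p^n$ with the same points as $Y$. It is smooth over $W/p^n$, and it is a scheme because it is a nilpotent thickening of one. The universal complex restricts to compatible lifts $P_n$ of $P$. For $L$ ample, the line bundles $\lambda_{F^L}(P_n)$ are compatible lifts of $L$, by \eqref{dets}. Grothendieck's existence theorem now algebraizes $(Y_n)$ to a lift $Y_W$. Its version for perfect complexes \cite[Proposition 3.6.1]{Li} algebraizes $(P_n)$.
\end{proof}

\begin{theorem}\label{equivlift}
Let $X$ be ordinary and let $\Phi_P\colon D^b(Y)\to D^b(X)$ be an equivalence. Then $Y$ is ordinary, and $P$ lifts to a perfect complex on $X_{\can}\times Y_{\can}$ that induces an equivalence of the geometric generic fibers.
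\end{theorem}

\begin{proof}
Take $Y_W$ and $P_W$ from Proposition \ref{kernel}. By Propositions \ref{corr} and \ref{norm}, $Y$ is ordinary and $Y_W=Y_{\can}$.

The last assertion is the usual openness argument. The unit and counit of the adjunction between $P_W$ and $P_W^\vee[2]$ are morphisms of kernels, compatible with base change. Their cones are perfect complexes on proper $W$-schemes, and they vanish on the special fibers. So they vanish by Nakayama's lemma.
\end{proof}

\section{Counting Fourier-Mukai Partners of Ordinary K3 Surfaces}\label{counting}

We now prove the two parts of Srivastava's theorem. The first needs only the uniqueness of the canonical lift.

\begin{theorem}\label{isolift}
Every isomorphism $\varphi\colon X\to Y$ of ordinary K3 surfaces over $k$ is the reduction of an isomorphism $X_{\can}\to Y_{\can}$. In particular, all automorphisms of $X$ extend to $X_{\can}$.
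\end{theorem}

\begin{proof}
Let $i_X\colon X\to X_{\can}\otimes k$ and $i_Y\colon Y\to Y_{\can}\otimes k$ be the given identifications. Then $(X_{\can},i_X\circ\varphi^{-1})$ is a lift of $Y$. The group $\Psi$ and its connected part depend only on the underlying $W$-scheme, so this lift satisfies the condition of Theorem \ref{nygaard}(2). Hence there is an isomorphism of lifts
\[
\varphi_W\colon (X_{\can},i_X\circ\varphi^{-1})\to(Y_{\can},i_Y).
\]
By definition $(\varphi_W\otimes k)\circ i_X\circ\varphi^{-1}=i_Y$, which says that $\varphi_W$ reduces to $\varphi$.
\end{proof}

\begin{theorem}\label{count}
Let $X$ be an ordinary K3 surface over $k$. Then
\[
FM(X)\to FM(X_{\can,\bar K}),\qquad Y\mapsto Y_{\can,\bar K},
\]
is a bijection. In particular, $X$ and $X_{\can,\bar K}$ have the same number of Fourier-Mukai partners.
\end{theorem}

\begin{proof}
The map is well defined by Theorems \ref{equivlift} and \ref{isolift}.

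\textbf{Injectivity.} An isomorphism $Y_{\can,\bar K}\cong Y'_{\can,\bar K}$ is defined over a finite extension of $K$, whose ring of integers has residue field $k$. By Theorem \ref{mm}, $Y$ and $Y'$ are birational. Birational K3 surfaces are isomorphic.

\textbf{Surjectivity.} Put $S=X_{\can,\bar K}$ and let $S'\in FM(S)$. Take $v=(r,l,s)$ and $D$ as in Theorem \ref{mukai}. The specialization map $\Pic(S)\to\Pic(X)$ preserves intersection numbers, so it is injective. Theorem \ref{nygaard}(3) then gives $\Pic(S)=\Pic(X_{\can})$. Choose $H_0$ ample on $X_{\can}$ and put $H=D+mrH_0$ with $m\gg0$. Then $H$ is ample and $\gcd(r,l\cdot H,s)=1$. So the projective $W$-scheme $Y_W=M_H(v)$ of Theorem \ref{sheaves} has geometric generic fiber $S'$.

For a sheaf $E$ with vector $v$, Riemann-Roch gives
\[
\chi(E,\cO_x)=r,\qquad\chi(E,\cO)=r+s,\qquad\chi(E,H)=r+s-l\cdot H+r\,H^2/2.
\]
These three integers have greatest common divisor $1$. Hence $\chi(E,F)=1$ for a suitable sum $F_W$ of shifts of $\cO$, of $H$ and of the structure sheaf of a $W$-point. Then $Y_W$ is open in $M_F$. By Lemma \ref{smooth} and properness, it is smooth over $W$ and carries a universal sheaf $P_W$. Its special fiber $Y$ is a smooth specialization of $S'$. So $Y$ is connected, $\omega_Y\cong\cO_Y$ and $\chi(\cO_Y)=2$, which means that $Y$ is a K3 surface.

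We recall the standard check that $\Phi_P$ is an equivalence. Consider the maps
\[
\Ext^i(\cO_y,\cO_{y'})\to\Ext^i(P_y,P_{y'}).
\]
For $y\neq y'$ both sides vanish: on the right, use stability and Serre duality for $i=0,2$, and then $\chi(P_y,P_{y'})=2rs-l^2=0$ for $i=1$. For $y=y'$, the map is bijective for $i=0$ because $P_y$ is simple, and for $i=1$ because $Y$ is open in $M_F\otimes k$. For $i=2$ both sides are lines, and the target is spanned by products of classes of degree one, by Serre duality. So all these maps are bijective. Point sheaves form a spanning class, hence $\Phi_P$ is fully faithful \cite[Proposition 1.49]{Hu}. Both Serre functors are $[2]$ and $X$ is connected, hence it is an equivalence \cite[Corollary 1.56]{Hu}.

Thus $Y\in FM(X)$. By Propositions \ref{corr} and \ref{norm}, $Y_W=Y_{\can}$, and so $S'\cong Y_{\can,\bar K}$.
\end{proof}

\begin{remark}
The proof of surjectivity shows that the inverse bijection sends the moduli space $M_H(v)$ on $X_{\can,\bar K}$ to the moduli space $M_H(v)$ on $X$. It is therefore the specialization map of \cite{Sr}.
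\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} Artin M., Mazur B., \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ec. Norm. Sup. (4) 10, 87--131, 1977.
\bibitem{Ei} Eisenbud D., \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.
\bibitem{Hu} Huybrechts D., \emph{Fourier-Mukai Transforms in Algebraic Geometry}, Oxford University Press, 2006.
\bibitem{Il} Illusie L., \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Mathematics 239, Springer, 1971.
\bibitem{Kl} Kleiman S., \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES 36, 281--297, 1969.
\bibitem{Ku} Kurama R., \emph{Fourier-Mukai partners of abelian varieties and K3 surfaces in positive and mixed characteristics}, arXiv:2410.14065.
\bibitem{LT} Laface R., Tirabassi S., \emph{On ordinary Enriques surfaces in positive characteristic}, arXiv:1908.09700.
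\bibitem{La} Langer A., \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159, 251--276, 2004.
\bibitem{Li} Lieblich M., \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15, 175--206, 2006.
\bibitem{LO} Lieblich M., Olsson M., \emph{Fourier-Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup. (4) 48, 1001--1033, 2015.
\bibitem{LOtr} Lieblich M., Olsson M., \emph{Deformation theory of perfect complexes and traces}, Ann. K-Theory 7, 2022; arXiv:2104.12736.
\bibitem{Ma} Maruyama M., \emph{Moduli of stable sheaves II}, J. Math. Kyoto Univ. 18, 557--614, 1978.
\bibitem{MM} Matsusaka T., Mumford D., \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86, 668--684, 1964.
\bibitem{Mo} Moore S. A., \emph{Characterising canonical lifts of ordinary Calabi-Yau varieties}, arXiv:2610.35807.
\bibitem{Mu} Mukai S., \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector Bundles on Algebraic Varieties (Bombay, 1984), 341--413, Oxford University Press, 1987.
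\bibitem{Ny} Nygaard N., \emph{The Tate conjecture for ordinary K3 surfaces over finite fields}, Invent. Math. 74, 213--237, 1983.
\bibitem{Or} Orlov D., \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. (New York) 84, 1361--1381, 1997.
\bibitem{Sr} Srivastava T. K., \emph{On derived equivalences of K3 surfaces in positive characteristic}, Doc. Math. 24, 1135--1177, 2019. Theorem numbers refer to the September 2018 version, arXiv:1809.08970.
\bibitem{SP} The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Ta} Taelman L., \emph{Ordinary K3 surfaces over a finite field}, J. Reine Angew. Math. 761, 141--161, 2020.
\end{thebibliography}

\end{document}
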